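\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,lmodern}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\mathrm d}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\abn}{\mathrm{Abn}}

\begin{document}

\title[An elementary proof of the Sard property in rank $2$ metabelian groups]
{An elementary proof of the Sard property\\ in rank 2 metabelian Lie groups}
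\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Lerario, Nalon, Paddeu, and Rizzi proved that the abnormal set of a rank $2$ polarization in an $n$-dimensional metabelian Lie group is $(n-3)$-rectifiable. We give a short proof of their theorem that uses no tame geometry. It rests on Puiseux's theorem for a single plane curve, the implicit function theorem, and Cauchy's formula. It also shows that the abnormal set is covered by countably many real-analytic images of open subsets of $\R^{n-3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{polarized group} $(G,V)$ consists of a Lie group $G$ and a subspace $V$ that generates its Lie algebra $\g$. Each $u\in L^1([0,1],\g)$ is the \emph{control} of a unique absolutely continuous curve $\gamma_u$, namely the solution of $\dot\gamma_u=\de L_{\gamma_u}u$ that starts at the identity $e$. Restricting to controls with values in $V$ gives the end-point map
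\[
 \End\colon L^1([0,1],V)\to G,\qquad u\mapsto\gamma_u(1).
\]
Its critical points are the controls of the \emph{abnormal curves}, and its critical values form the \emph{abnormal set} $\abn(G,V)$. The \emph{Sard property} is the statement that this set is negligible, see \cite[Section~10.2]{Mon02}. It holds in several classes of Carnot groups \cite{LMOPV16,BV20,BNV22} and for analytic distributions in dimension three \cite{BFPR22}. For smooth distributions on manifolds it can fail \cite{LRT26}, even in the equiregular case \cite{WZ26}.

This paper gives a simpler proof of the main theorem of Le Donne, Lerario, Nalon, Paddeu, and Rizzi \cite[Theorem~1.1]{LLNPR26}, with a slightly stronger conclusion. A group is \emph{metabelian} if its commutator subgroup is abelian. A set is \emph{$k$-rectifiable} if, in local charts, countably many Lipschitz images of $\R^k$ cover it up to a set of zero $k$-dimensional Hausdorff measure \cite[Definition~15.3]{Mat95}.

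\begin{theorem}\label{thm:main}
Let $(G,V)$ be a polarized group of dimension $n$, with $G$ metabelian and $\dim(V)=2$. Then $\abn(G,V)$ is covered by the images of countably many real-analytic maps from open subsets of $\R^{n-3}$ to $G$. Hence $\abn(G,V)$ is $(n-3)$-rectifiable, and the Sard property holds.
\end{theorem}

For $n=2$ the statement means that the abnormal set is empty. The dimension $n-3$ is optimal by \cite[Proposition~1.2]{LLNPR26}. That proposition, and the result of the same paper on Goh-abnormal curves in higher rank, are separate statements that we do not discuss.

The proof starts from known ideas. Abnormal curves lie in the zero sets of functions that depend linearly on a covector $\lambda$, an observation that goes back to \cite{LLMV13}. In the metabelian case of rank $2$, an abnormal curve is the lift, through a line integral, of a path in a plane analytic curve $Z_\lambda$. This reduction appears in \cite[Section~4]{LPS24}, where Puiseux's theorem is applied to a fixed $Z_\lambda$ to study the regularity of geodesics. From \cite{LLNPR26} we take the plan of cutting the path into finitely many arcs and counting parameters: $n-4$ for the covector up to scale, and one for the position on the last arc.

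The difficulty is to control the arcs, and the integrals along them, as $\lambda$ varies and the singularities of $Z_\lambda$ change. The proof in \cite{LLNPR26}, which is the only earlier one we know, does this with definable triangulation, Hardt's triviality theorem, the integration theorem of Cluckers and Miller \cite{CM11}, and the o-minimality of $\R_{\mathrm{an,exp}}$. It handles backtracking with the tree-like equivalence of Hambly and Lyons \cite{HL10}.

We replace these tools with one observation. Each $Z_\lambda$ is made of arcs $\sigma$ that solve a square system
\[
 g(\lambda,\sigma(t))=0,\qquad h(\lambda,\sigma(t))=t^k,
\]
taken from a fixed countable list. The system may be degenerate at $t=0$, but it is non-degenerate on a small \emph{complex circle} $|t|=r$. On that circle the implicit function theorem expresses $\sigma$ as an analytic function of $\lambda$, and Cauchy's formula recovers $\sigma$ inside the circle, singular point included. Integrals along the arcs are then analytic in $\lambda$ too. Backtracking is handled by a change of variables. The argument needs no universal cover, no global coordinates on $G$, and no distinction of cases according to $\dim(G/[G,G])$.

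\begin{remark}
Realizing a family of complex curves as a zero set in a Banach space is a classical device of deformation theory, see \cite{Dou66} and, for non-compact curves in a surface, \cite{She11}. Our Lemma~\ref{lem:countable} is an elementary instance of it. It serves the same purpose as the Puiseux theorem with parameters, see \cite[Section~2]{PP17}, which requires an equisingular family and is not used here.
\end{remark}

\begin{remark}
In a chart, the image of a small closed cube under an analytic map is globally subanalytic, hence a finite union of analytic submanifolds of no larger dimension \cite{DM96}. So, for the groups considered here, Theorem~\ref{thm:main} also gives the refinement in \cite[Remark~1.4]{LLNPR26}, with $\R_{\mathrm{an}}$ in place of $\R_{\mathrm{an,exp}}$.
\end{remark}

\subsubsection*{\bf Structure of the paper}
Section~\ref{sec:prel} carries out the reduction to the plane and states Puiseux's theorem. Section~\ref{sec:arcs} contains three lemmas on the arcs described above. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. No result of \cite{LLNPR26} is used in the proofs.

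\subsubsection*{\bf Use of artificial intelligence}
The arguments and the text of this paper were produced by Claude, an AI system.

\section{Preliminaries}\label{sec:prel}

Let $(G,V)$ be as in Theorem~\ref{thm:main}, so that the ideal $\g'\coloneqq[\g,\g]$ is abelian. Fix a basis $X_1,X_2$ of $V$ and set
\[
 Y\coloneqq[X_1,X_2],\qquad A\coloneqq\ad_{X_1},\qquad B\coloneqq\ad_{X_2}.
\]

\subsection{End-point map in metabelian Lie groups}
The \emph{plane path} of a control $u\in L^1([0,1],V)$ is the absolutely continuous curve $b=(x,y)\colon[0,1]\to\R^2$ with $b(0)=0$ and $u=\dot xX_1+\dot yX_2$. Define an analytic map $\Phi\colon\g'\times\R^2\to G$ and an analytic $\g'$-valued $1$-form $\omega$ on $\R^2$ by
\[
 \Phi(a,x,y)\coloneqq\exp(a)\exp(xX_1)\exp(yX_2),\qquad
 \omega\coloneqq\bigl(e^{xA}e^{yB}X_1-X_1\bigr)\,\de x.
\]

\begin{lemma}\label{lem:lift}
If $b$ is the plane path of $u$, then $\gamma_u(t)=\Phi(a(t),b(t))$, where $a(t)\coloneqq\int_{b|_{[0,t]}}\omega$.
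\end{lemma}

\begin{proof}
The curve $\beta(t)\coloneqq\Phi(0,b(t))$ has control $v=\dot x\,e^{-yB}X_1+\dot yX_2$. By the product rule, the control of $\gamma_u\beta^{-1}$ is
\[
 \Ad_\beta(u-v)=\dot x\,e^{xA}e^{yB}\bigl(X_1-e^{-yB}X_1\bigr)=\dot a.
\]
As $\g'$ is abelian, $\dot a$ is also the control of $\exp(a)$. Hence $\gamma_u\beta^{-1}=\exp(a)$.
\end{proof}

\subsection{Abnormal curves}
We use the standard description of abnormal curves, which is valid in every polarized group.

\begin{proposition}[{\cite[Corollary~2.14]{LMOPV16}}]\label{prop:abnormal}
For $u\in L^1([0,1],V)$, the curve $\gamma_u$ is abnormal exactly when some non-zero $\lambda\in\g^*$ annihilates $\Ad_{\gamma_u(t)}V$ for all $t\in[0,1]$.
\end{proposition}

For $\lambda\in\g^*$, consider the entire function
\begin{equation}\label{eq:f}
 f_\lambda(x,y)\coloneqq\lambda\bigl(e^{xA}e^{yB}Y\bigr).
\end{equation}

\begin{lemma}\label{lem:plane}
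Let $\gamma_u$ be a non-constant abnormal curve with plane path $b$. Then there is $\lambda\in\g^*$, vanishing on $X_1$, $X_2$ and $Y$, such that $f_\lambda\not\equiv0$ and $f_\lambda\circ b\equiv0$.
\end{lemma}

\begin{proof}
Take $\lambda$ as in Proposition~\ref{prop:abnormal} and put $P(t)\coloneqq\lambda(\Ad_{\gamma_u(t)}Y)$. For $X\in\g$ we have, almost everywhere,
\[
 \frac{\de}{\de t}\lambda(\Ad_{\gamma_u}X)=\lambda(\Ad_{\gamma_u}[u,X]).
\]
The choices $X=X_1$ and $X=X_2$ give $Pu=0$. The choice $X=Y$ then gives $(P^2)'=2\lambda(\Ad_{\gamma_u}[Pu,Y])=0$. So $P^2$ is constant, and it is zero because $u\ne0$. In particular, evaluation at $t=0$ shows that $\lambda$ vanishes on $X_1,X_2,Y$. For $a\in\g'$ the map $\Ad_{\exp(a)}$ is the identity on $\g'$, so Lemma~\ref{lem:lift} yields $f_\lambda\circ b=P\equiv0$.

The operators $A$ and $B$ commute on $\g'$, since $[A,B]=\ad_Y$ vanishes there. Hence the span of $V$ and of the vectors $A^iB^jY$, $i,j\ge0$, is invariant under $A$ and $B$. As $V$ generates $\g$, this span is $\g$. Thus $\partial_x^i\partial_y^jf_\lambda(0)=\lambda(A^iB^jY)$ is non-zero for some $i,j$.
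\end{proof}

\subsection{Plane analytic curves}
The following classical statement combines the Weierstrass preparation theorem with Puiseux's theorem, see \cite[Sections~8.2 and~8.3]{BK86}.

\begin{theorem}[Puiseux]\label{thm:puiseux}
Let $F$ be holomorphic near $0\in\CC^2$, with $F(0,0)=0$ and $F(0,\cdot)\not\equiv0$. Then, for some integer $k\ge1$, near the origin there is a finite factorization
\[
 F(t^k,y)=w(t,y)\prod_j\bigl(y-\phi_j(t)\bigr),
\]
where $w$ and the $\phi_j$ are holomorphic, $w(0,0)\ne0$, and $\phi_j(0)=0$.
\end{theorem}

\begin{corollary}\label{cor:branches}
Let $Z$ be the zero set of a real-analytic function $F\not\equiv0$ on $\R^2$, and let $p$ be a non-isolated point of $Z$. There are finitely many non-constant analytic germs $\sigma_j\colon(\R,0)\to(Z,p)$ such that, for all small $\varepsilon>0$, the sets $\sigma_j((0,\varepsilon])$ are pairwise disjoint and, together with $p$, form a neighborhood of $p$ in $Z$.
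\end{corollary}

\begin{proof}
After an affine change of coordinates, $p=0$ and $F(0,\cdot)\not\equiv0$. For each sign, apply Theorem~\ref{thm:puiseux} to $F(\pm x,y)$. Discard repetitions among the $\phi_j$. Discard also those with a non-real Taylor coefficient, since they take no real value for small $t>0$. The remaining ones take distinct values for small $t>0$, and they give the germs $t\mapsto(\pm t^k,\phi_j(t))$.
\end{proof}

We call the $\sigma_j$ the \emph{half-branches} of $Z$ at $p$. The conclusion persists if each $\sigma_j$ is reparametrized by an increasing analytic diffeomorphism of $(\R,0)$.

\section{Pinned arcs and stars}\label{sec:arcs}

In this section $f(\lambda,x,y)$ is any entire function on $\CC^m\times\CC^2$, with $m\ge0$, that is real at real points. For a function $h$ on this space we write $h_\lambda\coloneqq h(\lambda,\cdot,\cdot)$. For $\lambda\in\R^m$, the zero set of $f_\lambda$ in $\R^2$ is denoted by $Z_\lambda$. We work with the countable family of entire functions
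\[
 \mathcal H\coloneqq\{\pm\partial_x^i\partial_y^jf: i,j\ge0\}\cup\{\pm(x-q),\ \pm(y-q):q\in\Q\}.
\]

\subsection{Pinned arcs}

\begin{definition}[Pinned arc]
A \emph{type} is a quadruple $(g,h,k,r)$, where $g,h\in\mathcal H$, $k$ is a positive integer, and the \emph{radius} $r$ is a positive rational number. Let $\lambda\in\R^m$. A \emph{pinned $\lambda$-arc} of this type is a $\CC^2$-valued map $\sigma$, holomorphic near the disc $\{|t|\le r\}\subset\CC$ and real for real $t$, such that
\begin{equation}\label{eq:pinned}
 g_\lambda(\sigma(t))=0,\qquad h_\lambda(\sigma(t))=t^k,\qquad\text{for }|t|\le r,
\end{equation}
and such that $\de g_\lambda$ and $\de h_\lambda$ are linearly independent over $\CC$ at $\sigma(t)$ whenever $|t|=r$.
\end{definition}

\begin{lemma}\label{lem:countable}
There is a countable family $\mathcal S$ of real-analytic maps $S\colon O_S\times(-r_S,r_S)\to\R^2$, with $O_S\subseteq\R^m$ open, that has the following property. For every $\lambda\in\R^m$ and every pinned $\lambda$-arc $\sigma$ of radius $r$, some $S\in\mathcal S$ satisfies $\lambda\in O_S$, $r_S=r$, and $\sigma=S(\lambda,\cdot)$ on $(-r,r)$.
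\end{lemma}

\begin{proof}
There are countably many types, so we may fix one, say $(g,h,k,r)$. Let $E$ be the separable complex Banach space of continuous maps from the circle $\Gamma\coloneqq\{|\zeta|=r\}$ to $\CC^2$, and define
\[
 \Psi\colon\CC^m\times E\to E,\qquad
 \Psi(\mu,\xi)(\zeta)\coloneqq\bigl(g_\mu(\xi(\zeta)),\ h_\mu(\xi(\zeta))-\zeta^k\bigr).
\]
Since $g$ and $h$ are entire, $\Psi$ is continuously complex-differentiable. Its differential in $\xi$ is pointwise multiplication by the Jacobian matrix of $(g_\mu,h_\mu)$ at $\xi(\zeta)$.

Let $M\subset\CC^m\times E$ be the set of pairs $(\lambda,\sigma|_\Gamma)$, where $\sigma$ is a pinned $\lambda$-arc of the given type. At each point of $M$, the map $\Psi$ vanishes and its differential in $\xi$ is invertible. By the implicit function theorem in Banach spaces \cite[(10.2.1)]{Die60}, each such point has an open neighborhood $O\times O'$ in which the zero set of $\Psi$ is the graph of a holomorphic map $\eta\colon O\to O'$. As $\CC^m\times E$ is second countable, countably many of these graphs cover $M$. For each of them set
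\[
 S(\mu,t)\coloneqq\operatorname{Re}\left(\frac1{2\pi i}\oint_\Gamma\frac{\eta(\mu)(\zeta)}{\zeta-t}\,\de\zeta\right),
 \qquad \mu\in O\cap\R^m,\quad t\in(-r,r).
\]
The integral is holomorphic in $(\mu,t)\in O\times\{|t|<r\}$, so $S$ is real-analytic. If $\sigma|_\Gamma=\eta(\lambda)$, then $S(\lambda,t)=\sigma(t)$ by Cauchy's formula.
\end{proof}

\begin{remark}
For $\mu\ne\lambda$ the arc $S(\mu,\cdot)$ need not lie in $Z_\mu$. For example, let $f=xy-\lambda$. The $0$-arc $\sigma(t)=(t,0)$ is pinned by $g=f$ and $h=x$. Here $\eta(\mu)(\zeta)=(\zeta,\mu/\zeta)$, and $S(\mu,t)=(t,0)$ for every $\mu$. This does no harm, because we only want to cover the abnormal set, and the arcs of the nearby hyperbolas are supplied by other members of $\mathcal S$. For this reason we never need to know how the singularities of $Z_\lambda$ vary.
\end{remark}

\subsection{Stars}

\begin{definition}[Star]
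A \emph{$\lambda$-star} is a subset of $Z_\lambda$ of the form $U=\bigcup_j\sigma_j([0,\varepsilon])$, with $\varepsilon>0$. Here the \emph{legs} $\sigma_j$ are finitely many pinned $\lambda$-arcs of radius larger than $\varepsilon$, they share the \emph{center} $\sigma_j(0)$, and the sets $\sigma_j((0,\varepsilon])$ are pairwise disjoint.
\end{definition}

\begin{lemma}\label{lem:stars}
If $\lambda\in\R^m$ and $f_\lambda\not\equiv0$, then every non-isolated point $p$ of $Z_\lambda$ has a neighborhood in $Z_\lambda$ that is a $\lambda$-star.
\end{lemma}

\begin{proof}
We omit the subscript $\lambda$. Let $\nu\ge1$ be the order of vanishing of $f$ at $p=(p_1,p_2)$. By a \emph{derivative} we mean one of the functions $\partial_x^i\partial_y^jf$.

\smallskip
\noindent\textbf{Case 1:} \emph{on each half-branch at $p$, some derivative of order less than $\nu$ is not identically zero.}
Given a half-branch $\sigma$, let $h$ be such a derivative of least order. This order is positive, so $h=\partial_xg$ or $h=\partial_yg$ for a derivative $g$ with $g\circ\sigma\equiv0$. Since $h(p)=0$, we have $h(\sigma(t))=t^kc(t)$ with $k\ge1$, $c$ analytic, and $c(0)\ne0$. Replace $h$ by $-h$ if necessary, so that $c(0)>0$, and take $t\,c(t)^{1/k}$ as the new parameter. Then \eqref{eq:pinned} holds for small complex $t$.

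For such $t\ne0$, the covector $\de g$ is non-zero at $\sigma(t)$, because one of its components is $\pm t^k$. Moreover $\de g(\dot\sigma)=0$, while $\de h(\dot\sigma)=kt^{k-1}\ne0$. Thus $\de g$ and $\de h$ are independent there, and $\sigma$ is pinned for every small rational radius. By Corollary~\ref{cor:branches}, the half-branches form the required star.

\smallskip
\noindent\textbf{Case 2:} \emph{on some half-branch $\sigma$ at $p$, all derivatives of order less than $\nu$ vanish identically.}
Choose a derivative $g$ of order $\nu-1$ with $\de g(p)\ne0$. By symmetry, assume $\partial_yg(p)\ne0$. Near $p$, the set $\{g=0\}$ is an analytic graph $y=\psi(x)$, and it contains $\sigma$. By the identity theorem, all derivatives of order less than $\nu$ vanish on this graph. Taylor expansion in $y$ gives $f=(y-\psi(x))^\nu w$ with $w$ analytic, and $w(p)\ne0$ by the definition of $\nu$. So $Z$ coincides with the graph near $p$.

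Take a small rational $r>0$ and a rational $q$ with $|q-p_1|<r/2$. The two arcs $t\mapsto(q\pm t,\psi(q\pm t))$ are pinned, of types $(g,\pm(x-q),1,r)$. With $\varepsilon=r/2$, they form a star that is a neighborhood of $p$ in $Z$.
\end{proof}

By \eqref{eq:pinned}, each leg of a star $U$ is injective on $[0,\varepsilon]$. We can therefore define
\[
 \Pi_U\colon U\to\g',\qquad \Pi_U(\sigma_j(t))\coloneqq\int_0^t\sigma_j^*\omega.
\]

\begin{lemma}\label{lem:primitive}
If $U$ is a $\lambda$-star and $c\colon[s,s']\to U$ is absolutely continuous, then
\[
 \int_c\omega=\Pi_U(c(s'))-\Pi_U(c(s)).
\]
\end{lemma}

\begin{proof}
Let $o$ be the center, and suppose first that $c$ avoids $o$ on $(s,s')$. The sets $\sigma_j((0,\varepsilon])$ are disjoint and closed in $U\setminus\{o\}$, so $c$ stays in one leg $\sigma$. By \eqref{eq:pinned}, we have $c=\sigma\circ\theta$ with $\theta\coloneqq(h_\lambda\circ c)^{1/k}$. The function $\theta$ is continuous on $[s,s']$ and locally absolutely continuous on $(s,s')$. The formula follows by a change of variables on compact subintervals of $(s,s')$ and a passage to the limit.

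Now suppose that $K\coloneqq c^{-1}(o)$ is non-empty. Since $\dot c=0$ almost everywhere on $K$, the integral is the sum of the integrals over the components of $[s,s']\setminus K$. By the first part, a component with both ends in $K$ contributes zero. The components containing $s$ and $s'$, when present, contribute $-\Pi_U(c(s))$ and $\Pi_U(c(s'))$. As $\Pi_U(o)=0$, this proves the formula.
\end{proof}

\section{Proof of the main result}\label{sec:main}

If $n=2$, then $V=\g$ and there are no abnormal curves by Proposition~\ref{prop:abnormal}. Let $n\ge3$. A constant map covers the point $e$, so we only consider non-constant abnormal curves.

Since $V$ is not a subalgebra, the vectors $X_1,X_2,Y$ are independent, and their annihilator in $\g^*$ has dimension $n-3$. The covector of Lemma~\ref{lem:plane} is a non-zero element of this annihilator, so there is nothing left to prove if $n=3$. If $n\ge4$, fix linear coordinates on the annihilator and rescale the covector so that one of its coordinates is $1$. It then lies in one of finitely many affine spaces of dimension
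\[
 m\coloneqq n-4.
\]
It suffices to treat one of these spaces, which we identify with $\R^m$. The function \eqref{eq:f} is affine in $\lambda\in\R^m$, so it extends to an entire function $f$ on $\CC^m\times\CC^2$, and Section~\ref{sec:arcs} applies.

\medskip
\noindent\textbf{Step 1: The analytic maps.}
Let $\mathcal S$ be given by Lemma~\ref{lem:countable}. For $S\in\mathcal S$, the function
\[
 I_S(\lambda,t)\coloneqq\int_0^tS(\lambda,\cdot)^*\omega
\]
is real-analytic on the domain of $S$, since its integrand is. Let $\mathcal T$ be the countable family that consists of the rational constant functions on $\R^m$ and of the functions
\begin{equation}\label{eq:times}
 \lambda\mapsto h_\lambda(0)^{1/k},\qquad \lambda\mapsto h_\lambda(S(\lambda,q))^{1/k},
\end{equation}
where $h\in\mathcal H$, $S\in\mathcal S$, $q\in\Q$, and $k$ is a positive integer. We take each function in \eqref{eq:times} on the open set where its radicand is defined and positive, so it is real-analytic.

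For $N\ge1$, $S_1,\dots,S_{2N}\in\mathcal S$, and $\tau_1,\dots,\tau_{2N-1}\in\mathcal T$, set
\begin{equation}\label{eq:T}
 T(\lambda,t)\coloneqq\Phi\Biggl(\sum_{j=1}^{2N-1}(-1)^jI_{S_j}(\lambda,\tau_j(\lambda))+I_{S_{2N}}(\lambda,t),\ S_{2N}(\lambda,t)\Biggr)
\end{equation}
wherever all terms are defined. These are countably many real-analytic maps from open subsets of $\R^{m+1}=\R^{n-3}$ to $G$.

\medskip
\noindent\textbf{Step 2: Every abnormal end-point is attained.}
Let $\gamma_u$ be a non-constant abnormal curve, with plane path $b$ and with covector $\lambda\in\R^m$ as in Lemma~\ref{lem:plane}. Then $b$ is a non-constant path in $Z_\lambda$, so it meets no isolated point of $Z_\lambda$. By Lemma~\ref{lem:stars} and compactness, there are times $0=s_0<\dots<s_N=1$ and $\lambda$-stars $U_1,\dots,U_N$ such that $b([s_{i-1},s_i])$ lies in the interior of $U_i$ relative to $Z_\lambda$. With $z_i\coloneqq b(s_i)$, Lemma~\ref{lem:primitive} gives
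\begin{equation}\label{eq:sum}
 \int_b\omega=\sum_{i=1}^N\bigl(\Pi_{U_i}(z_i)-\Pi_{U_i}(z_{i-1})\bigr).
\end{equation}

For $0<i<N$, the point $z_i$ is interior to $U_i\cap U_{i+1}$. We can therefore slide it along a leg of $U_i$, without leaving $U_i\cap U_{i+1}$, until its parameter on that leg is rational. By Lemma~\ref{lem:primitive}, this changes $\Pi_{U_i}(z_i)$ and $\Pi_{U_{i+1}}(z_i)$ by the same amount. So \eqref{eq:sum} holds for the new points, which we still call $z_i$. The points $z_0=0$ and $z_N=b(1)$ are not moved.

For $i=1,\dots,N$, choose legs $\sigma_{2i-1},\sigma_{2i}$ of $U_i$ and parameters $t_{2i-1},t_{2i}\ge0$ on them such that
\[
 z_{i-1}=\sigma_{2i-1}(t_{2i-1}),\qquad z_i=\sigma_{2i}(t_{2i}),
\]
with $t_{2i}\in\Q$ for $i<N$. By Lemma~\ref{lem:countable}, we have $\sigma_j=S_j(\lambda,\cdot)$ for some $S_j\in\mathcal S$. Hence
\begin{equation}\label{eq:final}
 \int_b\omega=\sum_{j=1}^{2N}(-1)^jI_{S_j}(\lambda,t_j),\qquad b(1)=S_{2N}(\lambda,t_{2N}).
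\end{equation}

We claim that for each $j<2N$ there is $\tau_j\in\mathcal T$ with $t_j=\tau_j(\lambda)$. If $j$ is even or $t_j=0$, a rational constant will do. Otherwise, let $(g,h,k,r)$ be the type of $\sigma_j$. By \eqref{eq:pinned},
\[
 t_j=h_\lambda(\sigma_j(t_j))^{1/k},
\]
and the radicand is positive. The point $\sigma_j(t_j)$ is $0$ if $j=1$, and it is $S_{j-1}(\lambda,t_{j-1})$ with $t_{j-1}\in\Q$ if $j>1$. Thus $t_j$ is the value at $\lambda$ of one of the functions \eqref{eq:times}, as claimed.

Lemma~\ref{lem:lift} and \eqref{eq:final} now give $\gamma_u(1)=T(\lambda,t_{2N})$ for one of the maps \eqref{eq:T}. This proves the first assertion of Theorem~\ref{thm:main}.

Finally, the domain of each $T$ is a countable union of closed cubes, each of which $T$ maps into a single chart as a Lipschitz map. Hence $\abn(G,V)$ is $(n-3)$-rectifiable, and in particular it has zero Haar measure. \hfill\qedsymbol

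\end{document}
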